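\documentclass[journal]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\bA}{\bs{A}}
\newcommand{\bG}{\bs{G}}
\newcommand{\bH}{\bs{H}}
\newcommand{\bh}{\bs{h}}
\newcommand{\bx}{\bs{x}}
\newcommand{\bz}{\bs{z}}
\newcommand{\bphi}{\bs{\varphi}}
\newcommand{\bSig}{\bs{\Sigma}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Sc}{\mathcal{S}^{\mathrm{c}}}
\newcommand{\Tc}{\mathcal{T}^{\mathrm{c}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tp}{\mathrm{T}}
\newcommand{\dDT}{\delta_{\mathrm{DT}}}
\newcommand{\snr}{\mathrm{snr}}

\begin{document}

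\title{Basis Pursuit Without the Logarithm: Signal Recovery Beyond the
Threshold of Unitarily Invariant Measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper asks how much the choice of the measurement matrix can improve
signal recovery by $\ell_1$ minimization (basis pursuit). For a $k$-sparse
signal of dimension $N\gg k$, orthogonally invariant matrices need about
$2k\log(N/k)$ measurements. This Donoho--Tanner threshold has been proved or
observed for many other ensembles. The main result is that the logarithm can
be removed. For every $N$, there is a matrix with $O(k)$ rows for which basis
pursuit recovers all signals on all but a vanishing fraction of the supports
of size $k$. The price in stability is determined sharply. With $M$ rows, the
best null-space stability constant is of order $(N/k)^{(2+o(1))k/M}$ as
$M/k\to\infty$, and the converse holds for all matrices. It follows that basis
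pursuit comes within a factor of two of the information-theoretic limit for
very sparse signals in weak noise. A second construction shows that the
Donoho--Tanner threshold is suboptimal at every compression rate up to $1/10$.
The main proof combines a tree code on a sphere with a hierarchy of standard
sensing matrices of geometrically decreasing size.
\end{abstract}

\begin{IEEEkeywords}
Compressed sensing, basis pursuit, phase transition, unitarily invariant
measurements, centrally symmetric polytopes.
\end{IEEEkeywords}

\section{Introduction}
\subsection{Motivation}
\IEEEPARstart{A}{n} unknown vector $\bx\in\R^N$ with $k$ non-zero elements is
to be recovered from $M$ linear measurements
\begin{equation}\label{system}
\bs{y}=\bA\bx+\bs{w},
\end{equation}
where the matrix $\bA$ is known and $\bs{w}$ is noise. The basic question of
compressed sensing is how small $M$ can be when the recovery algorithm has to
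be practical.

Message passing has given exact answers, one ensemble at a time. Approximate
message passing was analyzed for Gaussian matrices in
\cite{Donoho09,Bayati11}. For unitarily or orthogonally invariant matrices,
Ma and Ping~\cite{Ma17} conjectured the state evolution of an algorithm based
on expectation propagation (EP), and Takeuchi~\cite{Takeuchi20} and Rangan
{\it et al.}~\cite{Rangan19} proved it. In each case, recovery succeeds above a
threshold that lies well above the information-theoretic limit for sparse
signals. Without noise, passing from Gaussian to invariant matrices does not
move the threshold, because every full-rank invariant matrix has a uniformly
distributed null space. One would like to know whether the threshold is due to
the algorithm or to the matrix.

For Bayes-optimal message passing, it is due to the matrix. Spatial coupling
achieves $M\approx k$~\cite{Krzakala12,Donoho13}, provided that the decoder
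knows the distribution of the signal elements. The standard decoder that needs
no such knowledge is basis pursuit~\cite{Chen98}, which minimizes the $\ell_1$
norm. For an orthogonally invariant matrix, $k/N\to\epsilon$, and
$\bs{w}=\bs{0}$, it succeeds if the compression rate $M/N$ stays above
\begin{equation}\label{DT}
\dDT(\epsilon)=\min_{\tau\geq0}\left\{\epsilon(1+\tau^2)
+2(1-\epsilon)\E\bigl([z-\tau]_+^2\bigr)\right\},
\end{equation}
and fails if the rate stays below it~\cite{Donoho06,DT09,ALMT14}. Here $z$ is
a standard Gaussian variable. As $\epsilon\to0$, this Donoho--Tanner (DT)
threshold corresponds to $M\approx2k\log(N/k)$.

Much evidence suggests that (\ref{DT}) is a limit of basis pursuit itself. The
same curve has been proved for matrices with independent
elements~\cite{Bayati15,Oymak18}, and observed for many structured and
deterministic matrices~\cite{Monajemi13,Abbara19}. Spatial coupling has not
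produced a gain for basis pursuit comparable to that for Bayesian
decoding~\cite{Kudekar10,Krzakala12}. Moreover, every matrix needs order
$k\log(N/k)$ rows if basis pursuit must succeed on {\em all}
supports~\cite{Linial06}, \cite[Ch.~10]{Foucart13}.

We show that, for random supports, the logarithm is due to the matrix. With a
suitable matrix, unmodified basis pursuit needs only $O(k)$ measurements,
whatever the dimension $N$.

\subsection{Proof Strategy}
Divide the $N$ indices into $O(k)$ cells. A standard sensing matrix with
$O(k)$ rows can find the occupied cells. Inside each cell, assign to the
indices distinct points on a $D$-dimensional sphere. Every point of a sphere
is the unique maximizer of a linear function. Hence, $D+1$ more measurements
per occupied cell identify a support element that is alone in its cell, no
matter how large the cell is.

The difficulty is that a constant fraction of the support elements share a
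cell with another one, possibly of the opposite sign. We therefore halve the
cells repeatedly. At depth $j$, only about $k2^{-j}$ collisions remain, so a
small sensing matrix can resolve them. However, this matrix causes cross-talk
in all other cells. The cross-talk must be smaller than the squared distance
between sphere points that separate at depth $j$, and a tree code keeps this
squared distance at about $2^{-2j/D}$. A sensing matrix for sparsity $s$ with
cross-talk $\eta$ needs about $s/\eta^2$ rows. Up to logarithmic factors in
each term, the total number of rows is thus proportional to
\begin{equation*}
\sum_{j\geq1}k\,2^{-j}\,2^{4j/D}.
\end{equation*}
This series converges as soon as $D>4$. The number of levels, which is about
$\log_2(N/k)$, then disappears from the bound.

\subsection{Related Work}
Decoders other than basis pursuit are known to work with $O(k)$ measurements.
Examples are Prony's method~\cite[Ch.~2]{Foucart13}, spatially coupled message
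passing~\cite{Donoho13}, and peeling decoders~\cite{Bakshi16}. Price and
Woodruff~\cite{Price13} gave a special-purpose decoder whose number of
measurements decreases with the logarithm of the signal-to-noise ratio (SNR).
A constant stability factor requires order $k\log(N/k)$ measurements for any
decoder~\cite{DoBa10}. For non-negative signals, linear programming works with
$2k+1$ measurements~\cite{DT05}. That result rests on cyclic polytopes, which
have no centrally symmetric counterpart~\cite{Linial06}.

The closest earlier work is by Barvinok, Lee, and Novik~\cite{Barvinok13}. For
fixed $k$, they constructed centrally symmetric polytopes with arbitrarily many
vertices in which most $k$-sets of vertices span a face. They cluster the
vertices around those of a neighborly polytope and discard the sets that meet
some cluster twice. This approach needs order $k^2$ clusters, and hence order
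$k\log k$ dimensions. It gives no gain when $k$ is proportional to $N$.
Super-resolution results~\cite{Candes14,Poon23} also have sample bounds that do
not depend on the grid size, but they assume a separated support. The new point
here is that collisions are resolved at all scales within $O(k)$ rows.

We borrow peaked test functions from \cite{Candes14}, and the use of sensing
matrices on the cell sums of a tree from sketching~\cite{Indyk11}. The converse
uses the classical count of disjoint caps of a convex body~\cite{Dudley74},
Minty's change of variables~\cite{Minty62}, and a theorem of
Milman~\cite{Milman86}. Thresholds for correlated Gaussian matrices, which we
use in the second construction, were studied by Huang~\cite{Huang22}. To the
best of our knowledge, no matrix has previously been proved to beat (\ref{DT})
for signals with uniformly random supports and signs.

\subsection{Contributions}
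The main contribution is Theorem~\ref{main_theorem}. For every $M\geq C_0k$, it
gives a matrix for which basis pursuit is exact on almost all supports, with a
stability constant of order at most $(N/k)^{(2+\zeta)k/M}$. Here $\zeta>0$ is
arbitrary and $C_0$ depends only on $\zeta$. The decoder needs no information
on the amplitudes or signs. Theorem~\ref{converse} shows that no matrix can
have fewer than $2k$ rows or improve the factor $2$ in the exponent.
Theorem~\ref{pairs} shows that the DT threshold can already be beaten at
ordinary compression rates.

The constant $C_0$ is large, and we have not optimized it. The exact minimum of
$M/k$ remains open. The gain in Theorem~\ref{pairs} is strict but small. Our
results concern the $\ell_1$ decoder, and we do not claim state evolution for
the new matrices.

\subsection{Organization}
Section~\ref{sec2} defines the stability constant and collects four lemmas.
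Section~\ref{sec3} states the assumptions and constructs the matrix. The
theorems are stated in Section~\ref{sec4}, and Theorem~\ref{main_theorem} is
proved in Section~\ref{sec5}. The remaining proofs are in the appendices.

\subsection{Notation}
We write $[n]=\{1,\ldots,n\}$ and $[a]_+=\max\{a,0\}$. The norm $\|\cdot\|$ is
the Euclidean norm for vectors and the Frobenius norm for matrices. For an
index set $\cS$ with complement $\Sc$, the vector $\bh_{\cS}$ is the
restriction of $\bh$ to $\cS$, and $\bH_{\cS}$ consists of the columns of $\bH$
in $\cS$. The standard Gaussian density and distribution function are $\phi$
and $\Phi$. The symbol $\log$ denotes the natural logarithm.

\section{Preliminaries}\label{sec2}
\subsection{Definitions}
We measure the quality of a matrix on a given support by a quantitative form of
the null space property~\cite[Ch.~4]{Foucart13}.

\begin{definition}\label{def_Gamma}
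Let $\cS\subset[N]$ have $k$ elements. The stability constant
$\Gamma(\bA,\cS)$ is the smallest $\Gamma\geq1$ such that
\begin{equation}\label{Gamma}
\|\bh\|_1\leq\Gamma\left(
\bigl[\|\bh_{\Sc}\|_1-\|\bh_{\cS}\|_1\bigr]_+ +\sqrt{k}\,\|\bA\bh\|\right)
\end{equation}
holds for all $\bh\in\R^N$. If there is no such $\Gamma$, we set
$\Gamma(\bA,\cS)=\infty$.
\end{definition}

By compactness, $\Gamma(\bA,\cS)$ is finite if and only if
$\|\bh_{\cS}\|_1<\|\bh_{\Sc}\|_1$ for all non-zero $\bh\in\ker\bA$. This is
equivalent to exact noiseless recovery of all vectors supported on $\cS$ by
basis pursuit~\cite[Th.~4.4]{Foucart13}.

\subsection{Results}
The construction uses two kinds of sensing matrices. The first has small
cross-talk $\eta$ and is standard.

\begin{lemma}\label{lemma_G}
There is a universal constant $C_1$ with the following property. For every
$n\in\mathbb{N}$, real $s\in[1,n]$, and $\eta\in(0,1]$, there is a matrix $\bG$
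with $n$ columns of norm at most $2$, and with at most
$C_1s\eta^{-2}\log(en/s)$ rows, such that
\begin{equation}\label{G_property}
\|\bz_{\cT}\|_1\leq\eta\|\bz\|_1+\sqrt{2s}\,\|\bG\bz\|
\end{equation}
for all $\bz\in\R^n$ and all $\cT\subset[n]$ with $|\cT|\leq s$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app_lemmas}.
\end{IEEEproof}

The second kind has large cross-talk but barely more than $k$ rows. It is
needed only to obtain the sharp exponent.

\begin{lemma}\label{lemma_H}
For every $\zeta\in(0,1]$, there are $C_2\geq1$ and $c_2>0$ such that the
following holds for every integer $L\geq3$ and all sufficiently large $k$. Let
$m=\lceil(1+\zeta)k\rceil$, and let $\bH\in\R^{m\times Lk}$ have independent
$\mathcal{N}(0,1/m)$ elements. Fix $\cT\subset[Lk]$ with $|\cT|\leq k$. With
probability at least $1-2e^{-c_2k}$, all columns of $\bH$ have norm at most
$2$, and
\begin{equation}\label{H_property}
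\|\bz_{\cT}\|_1\leq K\left(\|\bz_{\Tc}\|_1+\sqrt{k}\,\|\bH\bz\|\right)
\end{equation}
for all $\bz\in\R^{Lk}$, where $K=C_2\sqrt{\log L}$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app_lemmas}.
\end{IEEEproof}

Both inequalities extend to vector-valued elements, with constants that do not
depend on the dimension of those elements.

\begin{lemma}\label{lemma_vector}
Let $p_1,\ldots,p_n$ be real, and suppose that
$\sum_ip_i|z_i|\leq\kappa\|\bG\bz\|$ for all $\bz\in\R^n$, with $\kappa\geq0$.
Then every real matrix $\bs{Z}$ with rows $\bs{Z}_1,\ldots,\bs{Z}_n$ satisfies
$\sum_ip_i\|\bs{Z}_i\|\leq2\kappa\|\bG\bs{Z}\|$.
\end{lemma}
\begin{IEEEproof}
Take $\bz=\bs{Z}\bs{g}$ for a standard Gaussian vector $\bs{g}$, and average.
We have $\E|z_i|=\sqrt{2/\pi}\,\|\bs{Z}_i\|$ and
$\E\|\bG\bz\|\leq\|\bG\bs{Z}\|$.
\end{IEEEproof}

The last lemma provides the tree code.

\begin{lemma}\label{lemma_code}
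For every $\zeta\in(0,1]$, there is $\lambda\in(0,1/2]$ such that the following
holds for all $D,J\in\mathbb{N}$. Let $\theta=2(1+\zeta)/D$. There are unit
vectors $\bphi(t)\in\R^{D+1}$, $t\in\{0,1\}^J$, such that
\begin{equation}\label{code}
\|\bphi(t)-\bphi(t')\|^2\geq\lambda^22^{-\theta j}
\end{equation}
whenever $t$ and $t'$ differ within their first $j$ bits.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app_lemmas}.
\end{IEEEproof}

\section{System Model}\label{sec3}
\subsection{Assumptions}
\begin{assumption}\label{assumption_A}
The columns of $\bA$ have norm at most $1$. The noise is arbitrary subject to
$\|\bs{w}\|\leq\sigma$, where $\sigma\geq0$ is known.
\end{assumption}

\begin{assumption}\label{assumption_S}
The set $\cS$ is uniformly distributed over the $k$-element subsets of $[N]$.
The signal $\bx$ is arbitrary and may depend on $\cS$ and $\bA$. Its tail is
$\bx_{\Sc}$.
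\end{assumption}

The signal is exactly sparse when its tail vanishes. If the columns of $\bA$
are permuted at random, then any fixed set $\cS$ becomes uniform. Thus, the
guarantees below also hold for each fixed signal, with high probability over
the permutation.

\subsection{Basis Pursuit}
The decoder outputs any solution of
\begin{equation}\label{BP}
\hat{\bx}\in\mathop{\mathrm{argmin}}\left\{\|\bz\|_1:
\|\bA\bz-\bs{y}\|\leq\sigma\right\}.
\end{equation}

\begin{proposition}\label{prop_error}
If $\Gamma(\bA,\cS)$ is finite, then
\begin{equation}\label{error}
\|\hat{\bx}-\bx\|_1\leq2\Gamma(\bA,\cS)
\left(\|\bx_{\Sc}\|_1+\sqrt{k}\,\sigma\right).
\end{equation}
\end{proposition}
\begin{IEEEproof}
Let $\bh=\hat{\bx}-\bx$. Feasibility gives $\|\bA\bh\|\leq2\sigma$. The
inequality $\|\bx+\bh\|_1\leq\|\bx\|_1$ gives
$\|\bh_{\Sc}\|_1-\|\bh_{\cS}\|_1\leq2\|\bx_{\Sc}\|_1$. Now apply
(\ref{Gamma}).
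\end{IEEEproof}

\begin{remark}
For $\sigma=0$, the problem (\ref{BP}) can be solved by message passing. Let
$\Pi$ be the projection onto $\{\bz:\bA\bz=\bs{y}\}$, and let $f$ be soft
thresholding at a fixed positive level. Consider
\begin{equation*}
\bs{r}_{t+1}=\tfrac12\bs{r}_t
+\tfrac12(2f-\mathrm{id})\bigl(2\Pi(\bs{r}_t)-\bs{r}_t\bigr).
\end{equation*}
This is the two-module EP iteration of \cite{Takeuchi20} with decision function
$f$, with both extrinsic variances frozen at a common value, and with damping
$1/2$. It is also the Douglas--Rachford method, so $\Pi(\bs{r}_t)$ converges to
a solution of (\ref{BP}) for every matrix~\cite{Lions79}.
\end{remark}

\subsection{Hierarchical Measurement Matrix}\label{sec3c}
Fix $\zeta\in(0,1]$, and take $C_2$ and $\lambda$ from Lemmas~\ref{lemma_H} and
\ref{lemma_code}. For an integer $L\geq8$ and all $j\geq1$, define
\begin{equation}\label{beta}
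K=C_2\sqrt{\log L},\qquad\beta=\frac{1}{16K},
\end{equation}
\begin{equation}\label{s_eta}
s_j=\frac{64k}{L}2^{-3j/4},\qquad\eta_j=\frac{\beta\lambda^2}{1000}2^{-j/4}.
\end{equation}
Since $\log(eLk2^j/s_j)\leq2\log L+2j$, we have
\begin{equation}\label{fine_rows}
\sum_{j\geq1}C_1s_j\eta_j^{-2}\log\frac{eLk2^j}{s_j}
\leq C\,\frac{C_2^2(\log L)^2}{\lambda^4L}\,k
\end{equation}
with a universal constant $C$. Fix $L$, depending only on $\zeta$, so that
(\ref{fine_rows}) is at most $\zeta k$.

Suppose that $N>Lk$, that $k$ is large in terms of $\zeta$, and that
$M\geq C_0k$. Let
\begin{equation}\label{D}
D=\left\lfloor\frac{M}{(1+4\zeta)k}\right\rfloor,\qquad
\theta=\frac{2(1+\zeta)}{D}.
\end{equation}
If $C_0$ is large in terms of $\zeta$, then $D\geq32$ and
$D\geq M/\{(1+5\zeta)k\}$. Therefore,
\begin{equation}\label{theta}
\theta\leq\frac18,\qquad\theta\leq(2+22\zeta)\frac{k}{M}.
\end{equation}

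{\em Cells.} Let $J\geq1$ be the integer with $N\leq Lk2^J<2N$. Give each
$n\in[N]$ a distinct label $(r,t)\in[Lk]\times\{0,1\}^J$, and set
$\bphi_n=\bphi(t)$. For $0\leq j\leq J$, a cell of level $j$ is specified by a
value of $r$ and of the first $j$ bits of $t$. It contains the indices with
those values, and may be empty. The set $\mathcal{C}_j$ of level-$j$ cells has
$Lk2^j$ members. The cells form $Lk$ binary trees, and each level-$J$ cell
contains at most one index.

{\em Moments.} For $\bh\in\R^N$ and $\cU\subset[N]$, define
\begin{equation}\label{moments}
\mu(\cU)=\sum_{n\in\cU}h_n,\qquad\bs{\nu}(\cU)=\sum_{n\in\cU}h_n\bphi_n.
\end{equation}
Let $\bs{\mu}_j$ be the vector with elements $\mu(c)$, and let $\bs{V}_j$ be
the matrix with rows $\bs{\nu}(c)^{\tp}$, where $c\in\mathcal{C}_j$.

{\em Measurements.} Let $\bG_0$ be given by Lemma~\ref{lemma_G} with
$(n,s,\eta)=(Lk,k,1/17)$. Let $\mathcal{J}=\{j\in[J]:s_j\geq1\}$. For
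$j\in\mathcal{J}$, let $\bG_j$ be given by Lemma~\ref{lemma_G} with
$(n,s,\eta)=(Lk2^j,s_j,\eta_j)$. Let $\bH$ be a realization of the matrix in
Lemma~\ref{lemma_H} whose columns have norm at most $2$. It will be selected in
Lemma~\ref{lemma_regular}. We define the linear map $\bA$ by letting $6\bA\bh$
be the list of all elements of
\begin{equation}\label{matrix}
\bG_0\bs{\mu}_0,\quad\bH\bs{V}_0,\quad
\left(2^{-j/4}\bG_j\bs{\mu}_j,\ 2^{-j/4}\bG_j\bs{V}_j\right)_{j\in\mathcal{J}}.
\end{equation}

Each column of $\bA$ has squared norm at most
$(8+8\sum_{j\geq1}2^{-j/2})/36<1$. For $k\geq1/\zeta$, the number of rows is at
most
\begin{equation*}
289C_1k\log(eL)+(D+1)(1+2\zeta)k+(D+2)\zeta k.
\end{equation*}
This equals $(1+3\zeta)Dk+C'k$, where $C'$ depends only on $\zeta$. By
(\ref{D}), it is at most $M$ when $C_0$ is large. We add zero rows to obtain
exactly $M$ rows.

\section{Main Result}\label{sec4}
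\begin{theorem}\label{main_theorem}
For every $\zeta\in(0,1]$, there is a constant $C_0$ with the following
property. For all $1\leq k\leq N$ and $M\geq C_0k$, there is a matrix
$\bA\in\R^{M\times N}$ with columns of norm at most $1$ such that
\begin{equation}\label{main}
\Gamma(\bA,\cS)\leq C_0\left(\frac{N}{k}\right)^{(2+\zeta)k/M}
\end{equation}
for all but a fraction $C_0k^{-1/4}$ of the $k$-element sets $\cS\subset[N]$.
\end{theorem}
\begin{IEEEproof}
See Section~\ref{sec5}.
\end{IEEEproof}

Taking $\zeta=1$ and applying Proposition~\ref{prop_error} with $\sigma=0$
gives the following consequence.

\begin{corollary}\label{cor_exact}
There is a universal constant $C$ such that, for all $1\leq k\leq N$, some
matrix with $N$ columns and at most $Ck$ rows has the following property. With
probability at least $1-Ck^{-1/4}$ over $\cS$, noiseless basis pursuit recovers
every vector supported on $\cS$ exactly.
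\end{corollary}

In the proportional limit, the compression rate $C\epsilon$ therefore suffices,
whereas $\dDT(\epsilon)\sim2\epsilon\log(1/\epsilon)$. The ratio of the two
rates tends to zero with $\epsilon$.

The corollary also has a geometric meaning. Let $\bs{a}_n$ be the columns of
the matrix. The centrally symmetric polytope
$\mathrm{conv}\{\pm\bs{a}_1,\ldots,\pm\bs{a}_N\}$ has dimension at most $Ck$.
For almost all $\cS$ and all choices of signs, the points $\pm\bs{a}_n$,
$n\in\cS$, span one of its faces. Here $N$ may be arbitrarily large. If the same
is required of all $\cS$, then $N$ is at most a constant multiple of
$k$~\cite{Linial06}.

The next theorem shows that Theorem~\ref{main_theorem} is sharp, both in the
order of $M$ and in the exponent.

\begin{theorem}\label{converse}
There is a universal constant $c>0$ with the following property. Let $N\geq2k$
and $\bA\in\R^{M\times N}$. Suppose that $\Gamma(\bA,\cS)\leq\Gamma<\infty$ for
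more than half of the $k$-element sets $\cS$. Then $M\geq2k$, and for every
$\zeta\in(0,1)$,
\begin{equation}\label{lower}
\Gamma\geq c\,\zeta\left(\frac{N}{k}\right)^{2(1-\zeta)k/M}.
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app_converse}.
\end{IEEEproof}

Suppose that $k\to\infty$, $\Gamma\to\infty$, and
$\log(N/k)/\log\Gamma\to\infty$. The two theorems show that the smallest number
of rows achieving stability constant $\Gamma$ on most supports is
\begin{equation}\label{law}
M=(2+o(1))\,\frac{k\log(N/k)}{\log\Gamma}.
\end{equation}
Thus, the DT count $2k\log(N/k)$ is divided by $\log\Gamma$.

\begin{remark}
Let $\bx$ be supported on $\cS$ with elements $\pm1$, and let
$\snr=k/\sigma^2$. For the matrix of Theorem~\ref{main_theorem}, the bounds
(\ref{error}) and (\ref{main}) give
\begin{equation*}
\frac{\|\hat{\bx}-\bx\|_1}{\|\bx\|_1}
\leq\frac{2C_0}{\sqrt{\snr}}\left(\frac{N}{k}\right)^{(2+\zeta)k/M}.
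\end{equation*}
The right-hand side vanishes as $\snr\to\infty$ if
\begin{equation*}
M\geq\max\left\{C_0k,\ (4+3\zeta)\frac{k\log(N/k)}{\log\snr}\right\}.
\end{equation*}
For comparison, let the signs be uniform and the noise be white Gaussian with
$\E\|\bs{w}\|^2=\sigma^2$. Under the column constraint, the mutual information
is at most $(M/2)\log(1+\snr)$. Fano's inequality then shows that any matrix
and any decoder need $(2-o(1))k\log(N/k)/\log(1+\snr)$ measurements for
vanishing relative error as $N/k\to\infty$; see \cite{Reeves13}. Hence, basis
pursuit is asymptotically within a factor of two of this limit when
$1\ll\log\snr\ll\log(N/k)$.
\end{remark}

\begin{remark}
Theorem~\ref{main_theorem} also holds for complex signals, with the same real
matrix. Identify $\mathbb{C}^d$ with $\R^{2d}$, and apply
Lemma~\ref{lemma_vector} to $\bs{\mu}_j$ as well as to $\bs{V}_j$. The rest of
the proof is unchanged.
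\end{remark}

Since $C$ is large, Corollary~\ref{cor_exact} improves on (\ref{DT}) only for
very small $\epsilon$. The last theorem shows that the DT threshold is
suboptimal at moderate rates too. It suffices to correlate the columns in
pairs.

\begin{theorem}\label{pairs}
Let $\bs{w}=\bs{0}$ and $\sigma=0$. Let the elements of $\bx$ be independent
and identically distributed (i.i.d.), symmetric, and non-zero with probability
$\epsilon\in(0,1)$. If $\dDT(\epsilon)\leq1/10$, then there are $\rho\in(0,1)$
and $\delta<\dDT(\epsilon)$ such that the following holds. Let $\bA$ be
independent of $\bx$ and have $\lceil\delta N\rceil$ independent
$\mathcal{N}(\bs{0},\bSig)$ rows, where $N$ is even and
\begin{equation*}
\bSig=\bs{I}_{N/2}\otimes\bSig_\rho,\qquad
\bSig_\rho=\begin{pmatrix}1&\rho\\ \rho&1\end{pmatrix}.
\end{equation*}
Then $\hat{\bx}=\bx$ with probability tending to $1$ as $N\to\infty$.
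\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app_pairs}.
\end{IEEEproof}

\section{Proof of Theorem~\ref{main_theorem}}\label{sec5}
We prove the theorem with $2+22\zeta$ in place of $2+\zeta$, which suffices
because $\zeta$ is arbitrary. We may assume that $k$ is large in terms of
$\zeta$, since the claim is empty when $C_0k^{-1/4}\geq1$. If $N\leq Lk$, the
identity matrix with added zero rows has $\Gamma\leq\sqrt{L}$, and it fits into
$M$ rows when $C_0\geq L$. We therefore assume $N>Lk$ and use the matrix
(\ref{matrix}). In this section, $C$ denotes constants that depend only on
$\zeta$.

\subsection{Technical Lemma}
For $i\in\cS$, let $\ell_i$ be the smallest level at which the cell containing
$i$ contains no other element of $\cS$. Denote this cell by $c_i$. Any two
cells are nested or disjoint, so the cells $c_i$, $i\in\cS$, are pairwise
disjoint. Let $\cT_0$ be the set of level-$0$ cells that meet $\cS$.

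We call $\cS$ {\em regular} if
\begin{equation}\label{regular}
|\{i\in\cS:\ell_i=j\}|\leq s_j\quad\text{for all $j\in[J]$,}
\end{equation}
and if (\ref{H_property}) holds for $\cT=\cT_0$ and all $\bz$.

\begin{lemma}\label{lemma_regular}
The matrix $\bH$ can be selected so that its columns have norm at most $2$ and
$\cS$ is regular with probability at least $1-Ck^{-1/4}$.
\end{lemma}
\begin{IEEEproof}
Average Lemma~\ref{lemma_H} over $\cS$. It follows that some realization of
$\bH$ satisfies the conclusion of that lemma with $\cT=\cT_0$ for a fraction at
least $1-2e^{-c_2k}>0$ of the sets $\cS$. Its columns have norm at most $2$.

To prove (\ref{regular}), let $\tilde{\cS}$ contain each index independently
with probability $p=2k/N<1$. Chebyshev's inequality gives
$|\tilde{\cS}|\geq k$ except with probability $2/k$. On this event, we take
$\cS$ to be a uniform $k$-element subset of $\tilde{\cS}$.

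Let $Y_j$ count the level-$j$ cells with at least two elements of
$\tilde{\cS}$. It is a sum of independent indicators. Each level-$j$ cell has
at most $2^{J-j}$ indices, and $2^{J-j}p\leq4/(L2^j)$. Thus,
\begin{equation*}
\E Y_j\leq Lk2^j\cdot\frac12\left(\frac{4}{L2^j}\right)^2
=\frac{8k}{L2^j}=:\bar{Y}_j,
\end{equation*}
and the variance of $Y_j$ is at most $\bar{Y}_j$. The inequalities of Chebyshev
and Markov yield
\begin{equation*}
\Pr\left(Y_j>2^{1+j/4}\bar{Y}_j\right)
\leq\min\left\{\frac{L2^{j/2}}{8k},\ 2^{-j/4}\right\}.
\end{equation*}
Use the first bound for $2^j\leq k$ and the second for $2^j>k$. The sum over
all $j\geq0$ is at most $Ck^{-1/4}$.

Suppose that none of these events occurs. If $\ell_i=j\geq1$, then $c_i$ is one
of the two children of a cell counted by $Y_{j-1}$. The number of such $i$ is
therefore at most $2Y_{j-1}\leq32kL^{-1}2^{-3(j-1)/4}\leq s_j$.
\end{IEEEproof}

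The rest of the proof is deterministic. Fix a regular $\cS$ and a vector
$\bh\in\R^N$. Using the moments (\ref{moments}), define
\begin{equation*}
a(\cU)=|\mu(\cU)|+\beta\|\bs{\nu}(\cU)\|.
\end{equation*}
We have $a(\cU)\leq2\|\bh_{\cU}\|_1$. For disjoint $\cU$ and $\cU'$, the
triangle inequality gives
\begin{equation}\label{subadditive}
|a(\cU\cup\cU')-a(\cU)|\leq a(\cU').
\end{equation}
For $n\notin\cS$, define the weight
\begin{equation*}
e_n=\begin{cases}
\frac{\beta}{2}\|\bphi_n-\bphi_i\|^2&\text{if $n\in c_i$ for some $i\in\cS$,}\\
1&\text{otherwise.}
\end{cases}
\end{equation*}
Since $\beta\leq1/16$, we have $e_n\in[0,1]$. Let
\begin{equation}\label{gamma}
\gamma_j=\tfrac12\beta\lambda^22^{-\theta j}<1.
\end{equation}
By (\ref{code}), we have $e_n\geq\gamma_j$ whenever $n\in c_i$ lies outside the
level-$j$ cell containing $i$. In particular, $e_n\geq\gamma_J$ for all
$n\notin\cS$.

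We compare the two quantities
\begin{equation*}
E=\sum_{n\notin\cS}e_n|h_n|,\qquad R=\sum_{i\in\cS}a(c_i).
\end{equation*}

\subsection{Elements on the Support}
For $i\in\cS$, the identity
$1-\bphi_i^{\tp}\bphi_n=\|\bphi_n-\bphi_i\|^2/2$ gives
\begin{equation*}
(1-\beta)\mu(c_i)+\beta\bphi_i^{\tp}\bs{\nu}(c_i)
=h_i+\sum_{n\in c_i\setminus\{i\}}(1-e_n)h_n.
\end{equation*}
The left-hand side has modulus at most $a(c_i)$. Hence,
\begin{equation*}
|h_i|\leq a(c_i)+\sum_{n\in c_i\setminus\{i\}}(1-e_n)|h_n|.
\end{equation*}
The cells $c_i$ are disjoint, and $1-e_n=0$ outside their union. Summing over
$i$ yields
\begin{equation}\label{step1}
\|\bh_{\cS}\|_1\leq\|\bh_{\Sc}\|_1-E+R.
\end{equation}
It remains to show that $R$ is at most $E/2$, up to a term in $\|\bA\bh\|$.

\subsection{Moments at One Level}
We claim that, for every $j\in[J]$,
\begin{equation}\label{step2}
\sum_{c\in\mathcal{C}_j}a(c)\leq R+\frac{4E}{\gamma_j}.
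\end{equation}
Each cell $c\in\mathcal{C}_j$ is of exactly one of three types.
\begin{enumerate}
\item The cell $c$ is equal to, or descends from, some $c_i$, and $i\in c$.
Then (\ref{subadditive}) gives
$a(c)\leq a(c_i)+2\|\bh_{c_i\setminus c}\|_1$. All $n\in c_i\setminus c$ lie
outside $\cS$ and have $e_n\geq\gamma_j$.
\item The cell $c$ descends from some $c_i$, and $i\notin c$. Then
$a(c)\leq2\|\bh_c\|_1$. All $n\in c$ lie outside $\cS$ and have
$e_n\geq\gamma_j$.
\item The cell $c$ neither equals nor descends from any $c_i$. Then $c$ is the
disjoint union of the cells $c_i$ with $i\in c$ and of a set $\cU$ on which
$e_n=1$. Thus, $a(c)\leq\sum_{i\in\cS\cap c}a(c_i)+2\|\bh_{\cU}\|_1$.
\end{enumerate}
Add these bounds over $c$. Each $a(c_i)$ occurs once, namely for the level-$j$
cell containing $i$. Each term $2|h_n|$ occurs at most twice, and only for
$n\notin\cS$ with $e_n\geq\gamma_j$. This proves (\ref{step2}).

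\subsection{Summation over the Levels}
Write $R=\sum_{j=0}^JR_j$, where $R_j$ collects the terms with $\ell_i=j$.

Consider level $0$. Since $|\cT_0|\leq k$, the inequality (\ref{G_property})
with $\eta=1/17$ gives
\begin{equation*}
\sum_{c\in\cT_0}|\mu(c)|\leq\frac1{16}\sum_{c\notin\cT_0}|\mu(c)|
+2\sqrt{k}\,\|\bG_0\bs{\mu}_0\|,
\end{equation*}
where $c$ ranges over $\mathcal{C}_0$. Regularity, Lemma~\ref{lemma_vector},
and $\beta K=1/16$ give
\begin{equation*}
\beta\sum_{c\in\cT_0}\|\bs{\nu}(c)\|
\leq\frac1{16}\sum_{c\notin\cT_0}\|\bs{\nu}(c)\|
+\frac{\sqrt{k}}{8}\|\bH\bs{V}_0\|.
\end{equation*}
Every index in a level-$0$ cell outside $\cT_0$ has $e_n=1$. Therefore, each of
the two sums over $c\notin\cT_0$ is at most $E$, and
\begin{equation}\label{R0}
R_0\leq\sum_{c\in\cT_0}a(c)\leq\frac{E}{8}+C\sqrt{k}\,\|\bA\bh\|.
\end{equation}

Next consider $j\in[J]$. If $j\notin\mathcal{J}$, then $s_j<1$, and
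(\ref{regular}) implies $R_j=0$. If $j\in\mathcal{J}$, apply
(\ref{G_property}) to $\bs{\mu}_j$ with $\cT=\{c_i:\ell_i=j\}$, which has at
most $s_j$ members. By Lemma~\ref{lemma_vector}, we can apply it to $\bs{V}_j$
as well. Both $\|\bG_j\bs{\mu}_j\|$ and $\|\bG_j\bs{V}_j\|$ are at most
$6\cdot2^{j/4}\|\bA\bh\|$. Using (\ref{s_eta}) and (\ref{step2}), we obtain
\begin{align}
R_j&\leq\eta_j\sum_{c\in\mathcal{C}_j}a(c)
+C\sqrt{s_j}\,2^{j/4}\|\bA\bh\|\nonumber\\
&\leq\eta_jR+\frac{4\eta_j}{\gamma_j}E+C2^{-j/8}\sqrt{k}\,\|\bA\bh\|.
\label{Rj}
\end{align}
Recall that $\theta\leq1/8$, and note that $\sum_{j\geq1}2^{-j/8}<12$. From
(\ref{s_eta}) and (\ref{gamma}),
\begin{equation*}
\sum_{j\geq1}\eta_j<\frac12,\qquad
\sum_{j\geq1}\frac{4\eta_j}{\gamma_j}
\leq\frac{8}{1000}\sum_{j\geq1}2^{-j/8}<\frac18.
\end{equation*}
Adding (\ref{R0}) and (\ref{Rj}) gives
$R\leq R/2+E/4+C\sqrt{k}\,\|\bA\bh\|$. Hence,
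\begin{equation}\label{step3}
R\leq\frac{E}{2}+C\sqrt{k}\,\|\bA\bh\|.
\end{equation}

Let $\Delta=[\|\bh_{\Sc}\|_1-\|\bh_{\cS}\|_1]_++\sqrt{k}\,\|\bA\bh\|$.
Substituting (\ref{step3}) into (\ref{step1}) shows that $E\leq C\Delta$. Then
(\ref{step3}) gives $R\leq C\Delta$. Using (\ref{step1}) once more, together
with $e_n\geq\gamma_J$, we find
\begin{equation*}
\|\bh\|_1\leq R+2\|\bh_{\Sc}\|_1\leq R+\frac{2E}{\gamma_J}
\leq C2^{\theta J}\Delta.
\end{equation*}
Finally, $2^J<2N/(Lk)\leq N/k$. By (\ref{theta}), every regular set satisfies
$\Gamma(\bA,\cS)\leq C(N/k)^{(2+22\zeta)k/M}$. Together with
Lemma~\ref{lemma_regular}, this proves Theorem~\ref{main_theorem}.
\hfill\IEEEQED

\appendices

\section{Proofs of Lemmas~\ref{lemma_G}, \ref{lemma_H}, and \ref{lemma_code}}
\label{app_lemmas}
We use the following standard fact. Sort the elements of a vector $\bz$ by
decreasing modulus, and split them into consecutive blocks
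$\cT_1,\cT_2,\ldots$ of size $b$, the last of which may be shorter. Then
\begin{equation}\label{blocks}
\sum_{l\geq2}\|\bz_{\cT_l}\|\leq\frac{\|\bz\|_1}{\sqrt{b}}.
\end{equation}
Indeed, each element in block $l$ has modulus at most
$\|\bz_{\cT_{l-1}}\|_1/b$.

\begin{IEEEproof}[Proof of Lemma~\ref{lemma_G}]
Let $b=\lceil3s/\eta^2\rceil\leq4s/\eta^2$. If $b\geq n$, take $\bG=\bs{I}_n$.
Otherwise, by \cite[Th.~9.2]{Foucart13}, there is a matrix $\bG$ with
$O(b\log(en/b))$ rows such that
\begin{equation*}
\tfrac12\|\bs{u}\|^2\leq\|\bG\bs{u}\|^2\leq\tfrac32\|\bs{u}\|^2
\end{equation*}
for all $\bs{u}$ with at most $b$ non-zero elements. Its columns have norm less
than $2$. From (\ref{blocks}),
\begin{equation*}
\|\bz_{\cT_1}\|\leq\sqrt2\,\|\bG\bz\|+\sqrt{3/b}\,\|\bz\|_1.
\end{equation*}
The claim follows from $\|\bz_{\cT}\|_1\leq\sqrt{s}\,\|\bz_{\cT_1}\|$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lemma_H}]
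Define $t>0$ by $(1-2t)^2=(1+\zeta/2)/(1+\zeta)$ and $t<1/2$. Choose
$\alpha\in(0,\zeta/2]$ with $\alpha\{3+\log(1/\alpha)\}\leq t^2/4$, and let
$b=\lfloor\alpha k/\log L\rfloor$. For large $k$, we have
$b\geq\alpha k/(2\log L)\geq1$.

For a fixed set $\cU$ with $|\cU|\leq m$, all singular values of $\bH_{\cU}$
lie within $\sqrt{|\cU|/m}+t$ of $1$, except with probability
$2e^{-mt^2/2}$~\cite[Th.~II.13]{Davidson01}. If $|\cU|\leq k+b$, then
$\sqrt{|\cU|/m}\leq1-2t$, so these singular values lie in $[t,2]$. The number
of sets $\cT'\subset[Lk]$ of size $b$ is at most
\begin{equation*}
\left(\frac{eLk}{b}\right)^{b}
\leq\exp\left(\frac{\alpha k}{\log L}\log\frac{eL\log L}{\alpha}\right)
\leq e^{kt^2/4}.
\end{equation*}
Thus, except with probability $2e^{-kt^2/4}$, the singular values of
$\bH_{\cT\cup\cT'}$ lie in $[t,2]$ for all $\cT'$ with $|\cT'|\leq b$. In
particular, all columns have norm at most $2$.

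On this event, apply (\ref{blocks}) to $\bz_{\Tc}$. We obtain
\begin{equation*}
t\|\bz_{\cT}\|\leq t\|\bz_{\cT\cup\cT_1}\|
\leq\|\bH\bz\|+\frac{2}{\sqrt{b}}\|\bz_{\Tc}\|_1.
\end{equation*}
Since $\|\bz_{\cT}\|_1\leq\sqrt{k}\,\|\bz_{\cT}\|$, the lemma holds with
$C_2=(2/t)\sqrt{2/\alpha}$ and $c_2=t^2/4$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lemma_code}]
Let $q=\lceil3/\zeta\rceil$, $\lambda=2^{-q-3}$, and $b=qD$. Take a maximal
$3\lambda$-separated subset of the ball of radius $1/2$ in $\R^D$. The balls of
radius $3\lambda$ around its points cover that ball, so it has at least
$(6\lambda)^{-D}\geq2^b$ points. Label $2^b$ of them as $\bs{v}(u)$,
$u\in\{0,1\}^b$.

Split $t$ into blocks $t^{(0)},t^{(1)},\ldots$ of $b$ bits, padding the last
block with zeros. Define
\begin{equation*}
\bs{p}(t)=\sum_{l}\lambda^l\bs{v}(t^{(l)}),\qquad
\bphi(t)=\left(\bs{p}(t),\sqrt{1-\|\bs{p}(t)\|^2}\right).
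\end{equation*}
This is well defined because $\|\bs{p}(t)\|\leq1/\{2(1-\lambda)\}\leq1$. If $t$
and $t'$ first differ in block $l$, then
\begin{equation*}
\|\bphi(t)-\bphi(t')\|
\geq\lambda^l\left(3\lambda-\frac{\lambda}{1-\lambda}\right)\geq\lambda^{l+1}.
\end{equation*}
If they differ within the first $j$ bits, then $l\leq j/b$. Finally,
$\lambda^{2j/b}=2^{-2j(1+3/q)/D}\geq2^{-\theta j}$.
\end{IEEEproof}

\section{Proof of Theorem~\ref{converse}}\label{app_converse}
Call a $k$-element set $\cS$ good if $\Gamma(\bA,\cS)\leq\Gamma$. For a good
set and a non-zero $\bh\in\ker\bA$, the bound (\ref{Gamma}) implies
\begin{equation}\label{margin}
\|\bh_{\cS}\|_1\leq(1-1/\Gamma)\|\bh_{\Sc}\|_1<\|\bh_{\Sc}\|_1.
\end{equation}

Draw a uniformly random pair of disjoint $k$-element sets. Each of the two is
good with probability greater than $1/2$, so there are disjoint good sets $\cS$
and $\cS'$. If $M<2k$, some non-zero $\bh\in\ker\bA$ is supported on their
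union. Then (\ref{margin}) gives both $\|\bh_{\cS}\|_1<\|\bh_{\cS'}\|_1$ and
the reverse inequality. Hence, $M\geq2k$.

To prove (\ref{lower}), we work in the column space of $\bA$, whose dimension
is at most $M$. Let $P=\mathrm{conv}\{\pm\bs{a}_n:n\in[N]\}$, and let $P^\circ$
be its polar in this space.

For each good $\cS$, there is a vector $\bs{u}_{\cS}$ such that
\begin{equation}\label{certificate}
\bs{a}_n^{\tp}\bs{u}_{\cS}=1\ \ (n\in\cS),\qquad
|\bs{a}_n^{\tp}\bs{u}_{\cS}|\leq1-\frac1\Gamma\ \ (n\notin\cS).
\end{equation}
Otherwise, the row space of $\bA$ could be strictly separated from the compact
box described by (\ref{certificate}). This would give $\bh\in\ker\bA$ with
$\sum_{n\in\cS}h_n>(1-1/\Gamma)\|\bh_{\Sc}\|_1$, contrary to (\ref{margin}).

Let $\bz_{\cS}=k^{-1}\sum_{n\in\cS}\bs{a}_n$. Then $\bz_{\cS}\in P$ and
$\bs{u}_{\cS}\in P^\circ$. For two good sets, (\ref{certificate}) yields
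\begin{equation}\label{monotone}
(\bs{u}_{\cS}-\bs{u}_{\cS'})^{\tp}(\bz_{\cS}-\bz_{\cS'})
\geq\frac{2|\cS\setminus\cS'|}{k\Gamma}.
\end{equation}

We use Milman's ellipsoid theorem~\cite{Milman86}, \cite[Ch.~7]{Pisier89} in the
following form. There is a universal constant $B\geq1$ such that every
symmetric convex body $P\subset\R^d$ has an invertible linear map $\bs{T}$ for
which both $\bs{T}P$ and $\bs{T}^{-\tp}P^\circ$ can be covered by $B^d$
Euclidean unit balls.

Set $\bs{\xi}_{\cS}=\bs{T}\bz_{\cS}+\bs{T}^{-\tp}\bs{u}_{\cS}$. All these points
lie in a union of at most $B^{2M}$ balls of radius $2$. Let
$r=\sqrt{\zeta/\Gamma}\leq1$. Each of those balls can be covered by $(5/r)^M$
balls of radius $r$. From $\|\bs{p}+\bs{q}\|^2\geq4\bs{p}^{\tp}\bs{q}$ and
(\ref{monotone}), we have
\begin{equation*}
\|\bs{\xi}_{\cS}-\bs{\xi}_{\cS'}\|^2\geq\frac{8|\cS\setminus\cS'|}{k\Gamma}.
\end{equation*}
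Thus, $|\cS\setminus\cS'|\leq\zeta k$ whenever the two points lie in the same
ball of radius $r$. For a given $\cS$, the number of such sets $\cS'$ is at most
\begin{equation*}
2^k\sum_{l\leq\zeta k}\binom{N}{l}
\leq2^k\left(\frac{eN}{\zeta k}\right)^{\zeta k}
\leq(2e)^k\left(\frac{N}{k}\right)^{\zeta k}.
\end{equation*}
There are at least $\frac12(N/k)^k$ good sets. Therefore,
\begin{equation*}
\left(\frac{N}{k}\right)^{(1-\zeta)k}
\leq2(2e)^k\left(\frac{5B^2}{r}\right)^M
\leq\left(\frac{100eB^4\Gamma}{\zeta}\right)^{M/2},
\end{equation*}
where we have used $M\geq2k$. This is (\ref{lower}). \hfill\IEEEQED

\section{Proof of Theorem~\ref{pairs}}\label{app_pairs}
\subsection{Reduction to Two Dimensions}
For a closed convex cone $\mathcal{K}\subset\R^N$ with polar
$\mathcal{K}^\circ$, let
$d(\mathcal{K})=\E\,\mathrm{dist}^2(\bz,\mathcal{K}^\circ)$, where $\bz$ is
standard Gaussian. By \cite[Th.~I]{ALMT14}, the kernel of an $M\times N$
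standard Gaussian matrix meets $\mathcal{K}$ only at the origin with
probability at least $1-\xi$, provided that
$M\geq d(\mathcal{K})+\sqrt{8N\log(4/\xi)}$.

Write $\bA=\bG\bSig^{1/2}$ with $\bG$ standard Gaussian. Let $\mathcal{D}$ be
the descent cone of the $\ell_1$ norm at $\bx$. Basis pursuit succeeds if
$\ker\bG$ meets $\mathcal{K}=\bSig^{1/2}\mathcal{D}$ only at the origin. For
every $\tau>0$, the polar $\mathcal{K}^\circ$ contains
$\tau\bSig^{-1/2}\partial\|\bx\|_1$. The squared distance to this set is a sum
over the $N/2$ pairs. By the law of large numbers over $\bx$, we have
$d(\mathcal{K})\leq NF(\rho)/2+o(N)$ in probability, where
\begin{equation}\label{F}
F(\rho)=\E\min_{\bs{v}\in I_1\times I_2}
(\bs{g}-\bs{v})^{\tp}\bSig_\rho^{-1}(\bs{g}-\bs{v}).
\end{equation}
Here $\bs{g}\sim\mathcal{N}(\bs{0},\bSig_\rho)$. The sets $I_1$ and $I_2$ are
independent of each other and of $\bs{g}$. Each equals $\{\tau\}$, $\{-\tau\}$,
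or $[-\tau,\tau]$ with probability $\epsilon/2$, $\epsilon/2$, or $1-\epsilon$,
respectively.

Let $\tau$ be the minimizer in (\ref{DT}), and abbreviate
$\delta_0=\dDT(\epsilon)$. Then $F(0)=2\delta_0$. It suffices to prove
$F(\rho)<F(0)$ for some $\rho\in(0,1)$.

\subsection{Derivative in the Correlation}
By duality, the minimum in (\ref{F}) equals
\begin{equation*}
\max_{\bh\in\R^2}\left\{2\bh^{\tp}\bs{g}-\bh^{\tp}\bSig_\rho\bh
-2\max_{\bs{v}\in I_1\times I_2}\bh^{\tp}\bs{v}\right\}.
\end{equation*}
The maximizer $\bh$ is a continuous piecewise affine function of $\bs{g}$. The
value has gradient $2\bh$ in $\bs{g}$ and partial derivative $-2h_1h_2$ in
$\rho$. The density of $\bs{g}$ satisfies
$\partial_\rho=\partial_{g_1}\partial_{g_2}$. Integration by parts gives
\begin{equation*}
F'(\rho)=2\,\E\left[\frac{\partial h_1}{\partial g_2}-h_1h_2\right].
\end{equation*}
Since $\partial h_1/\partial g_2=\partial h_2/\partial g_1$, this derivative
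vanishes almost everywhere on $\{h_1h_2=0\}$. On $\{h_1h_2\neq0\}$, the
minimizer in (\ref{F}) is locally constant and equal to $\tau\bs{s}$ for some
$\bs{s}\in\{\pm1\}^2$. There we have $\bs{g}=\tau\bs{s}+\bSig_\rho\bh$, so that
$\partial h_1/\partial g_2=-\rho/(1-\rho^2)$.

For each $\bs{s}$, change variables from $\bs{g}$ to $t_i=s_ih_i$, and put
$r=s_1s_2\rho$. The density of $\bs{g}$ times the Jacobian becomes
\begin{equation*}
\sqrt{1-r^2}\,e^{\tau^2r/(1+r)}e^{-rt_1t_2}\phi(t_1+\tau)\phi(t_2+\tau).
\end{equation*}
The variable $t_i$ ranges over $\R$ if $I_i=\{s_i\tau\}$, and over $(0,\infty)$
if $I_i=[-\tau,\tau]$. Define the measure
\begin{equation*}
\pi(dt)=\{\epsilon+2(1-\epsilon)1_{t>0}\}\phi(t+\tau)\,dt.
\end{equation*}
Each sign $s_i$ then carries the measure $\pi/2$. Summing over $\bs{s}$, we
obtain
\begin{equation}\label{Fprime}
F'(\rho)=\Psi(-\rho)-\Psi(\rho),
\end{equation}
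with $\Psi(r)=\sqrt{1-r^2}\,e^{\tau^2r/(1+r)}Q(r)$ and
\begin{equation*}
Q(r)=\iint\left(\frac{r}{1-r^2}+t_1t_2\right)e^{-rt_1t_2}\pi(dt_1)\pi(dt_2).
\end{equation*}
Both functions are smooth for $|r|<1$.

\subsection{Expansion}
Let $m_j=\int t^j\pi(dt)$. The function minimized in (\ref{DT}) is $m_2$, and
its derivative in $\tau$ is $-2m_1$. This derivative is negative at $\tau=0$.
Thus, the minimizer satisfies $\tau>0$ and $m_1=0$. Integration by parts gives
$m_{j+1}=jm_{j-1}-\tau m_j$ for $j\geq1$. Hence,
\begin{equation*}
m_0=m_2=\delta_0,\quad m_3=-\tau\delta_0,\quad m_4=(3+\tau^2)\delta_0.
\end{equation*}
Expanding the exponential in $Q$, we find
\begin{align*}
Q(r)&=\sum_{j=0}^{3}\frac{(-r)^j}{j!}
\left(\frac{r\,m_j^2}{1-r^2}+m_{j+1}^2\right)+O(r^4)\\
&=\delta_0^2\left\{\frac{\tau^2}{2}r^2
-\left(\tau^2+\frac{\tau^4}{6}\right)r^3\right\}+O(r^4).
\end{align*}
The prefactor in $\Psi$ is $1+\tau^2r+O(r^2)$. Therefore, $\Psi$ has no linear
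term, and its cubic coefficient is $\delta_0^2\tau^2(\tau^2-3)/3$. Integrating
(\ref{Fprime}) yields
\begin{equation}\label{expansion}
F(\rho)=2\delta_0-\frac{\delta_0^2\tau^2(\tau^2-3)}{6}\rho^4+O(\rho^5).
\end{equation}

It remains to check that $\tau^2>3$. Direct integration gives
\begin{equation*}
1-m_0=(1-\epsilon)\{2\Phi(\tau)-1\},\quad
m_1=2(1-\epsilon)\phi(\tau)-\tau m_0.
\end{equation*}
Since $m_1=0$ and $m_0=\delta_0$, we obtain
\begin{equation*}
\frac{\delta_0}{1-\delta_0}=\frac{2\phi(\tau)}{\tau\{2\Phi(\tau)-1\}}.
\end{equation*}
The right-hand side is strictly decreasing in $\tau$. At $\tau=\sqrt3$, it
equals $0.1121\ldots>1/9$. The assumption $\delta_0\leq1/10$ makes the
left-hand side at most $1/9$, so $\tau>\sqrt3$. By (\ref{expansion}), we have
$F(\rho)<2\delta_0$ for small $\rho>0$. Any $\delta$ with
$F(\rho)/2<\delta<\delta_0$ proves the theorem. \hfill\IEEEQED

\end{document}
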